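# HALL'S PROBLEM ON SPLITTERS WITHOUT THE BLACK BOX

Claude

*Autonomous unpublished manuscript*

**Abstract**

Philip Hall asked for a non-trivial group $G$ such that all extensions of $G$ by $G$ are isomorphic to $G$. Göbel and Shelah showed that the cartesian power $L^\omega$ of a rigid group $L$ is such a group, and they obtained rigid groups from a long construction based on Shelah's Black Box. We prove their theorem in a few lines, under weaker hypotheses, by listing the direct factors of $L^\omega$. Large symmetric groups satisfy the weaker hypotheses. Hence $\mathrm{Sym}(\mathbb R)^\omega$ answers Hall's question, and a proper class of examples is available without any construction. We also recover the existence of rigid simple groups, now of every cardinality above the continuum, as groups $\mathrm{PGL}_2(K)$.

## 1 Introduction

A question of Philip Hall from the 1960s, recorded in the Kourovka Notebook, asks whether there are groups of the following kind.

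**Definition 1.1** *A group $G\neq1$ is a Hall-group if $G\triangleleft H$ and $H/G\cong G$ always imply $H\cong G$.*

Göbel and Shelah [5] gave a positive answer. Their solution uses two further notions.

**Definition 1.2** *A group $G$ is a splitter if, whenever $G\triangleleft H$ and $H/G\cong G$, we have $H=G\times N$ for some $N\cong G$.*

**Definition 1.3** *A group $L\ne1$ is rigid if it satisfies three conditions.*

(i) *$L$ is complete: its center $\mathfrak zL$ is trivial and $\operatorname{Aut}L=\operatorname{Inn}L$.*

(ii) $\operatorname{Hom}(L^\omega,S_\omega)=0$.

(iii) $\operatorname{End}L=\operatorname{Inn}L\cup\{0\}$.

We write $L^\omega$ for the group of all sequences in $L$ and $0$ for the trivial homomorphism. The full symmetric group $S_\omega=\mathrm{Sym}(\omega)$ acts on $L^\omega$ by permuting coordinates. Maps are written on the right, $x^g=g^{-1}xg$, and $\mathfrak c_GU$ is the centralizer of $U$ in $G$.

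A rigid group is directly indecomposable, since the projection onto a proper non-trivial direct factor would violate (iii). This is the only consequence of (iii) that we need. Thus the next statement contains [5, Main Theorem 1.4].

**Main Theorem 1.4** *Let $L$ be rigid or, more generally, let $L\neq1$ be complete and directly indecomposable with $\operatorname{Hom}(L^\omega,S_\omega)=0$. Then $G=L^\omega$ has the following properties.*

(a) $\operatorname{Aut}G=\operatorname{Inn}G\rtimes S_\omega$.

(b) *$G$ is a splitter.*

(c) $G\times G\cong G$.

*In particular $G$ is a Hall-group.*

In [5] an automorphism of $G$ is analysed through an infinite matrix of endomorphisms of $L$, with (iii) controlling the entries. We use instead that a direct factor of a centerless group is a centralizer, an idea familiar from the classical theory of direct decompositions. The passage from (a) to (b) is that of [5], phrased with outer automorphisms.

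Condition (iii) is what makes examples hard to find. Without it, well-known groups suffice.

**Corollary 1.5** *If $\kappa$ is a cardinal with $2^\kappa>2^{\aleph_0}$, then $\mathrm{Sym}(\kappa)^\omega$ satisfies* (a), (b) *and* (c). *Hence $\mathrm{Sym}(\mathbb R)^\omega$ is a Hall-group, and there is a proper class of pairwise non-isomorphic Hall-groups.*

Both results are proved in Section 2, which is therefore a complete solution of Hall's problem.

Göbel and Shelah also assert that rigid groups exist [5, Theorem 1.6]. Their groups are simple, have certain successor cardinalities above $2^{\aleph_0}$, and each of their elements is a product of at most four conjugates of a fixed element. The proof occupies the separate paper [6] and combines amalgamated products, HNN-extensions, rigid systems of abelian groups and the Black Box. More recently Fournier-Facio [3] obtained arbitrarily large simple groups with (i) and (iii) from Obraztsov's embedding theorem and large Jónsson groups. Although Hall's problem no longer requires rigid groups, in Section 3 we prove a stronger form of the existence theorem without any of these tools.

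**Theorem 1.6** *For every cardinal $\lambda>2^{\aleph_0}$ there is a group $L$ such that*

(i) *$L$ is simple and $|L|=\lambda$;*

(ii) *if $1\ne g\in L$, then every element of $L$ is a product of two conjugates of $g$;*

(iii) *$L$ is rigid.*

We code relations in a field $K$ and pass to $\mathrm{PGL}_2(K)$, a route which Thomas [12] used for automorphism towers. Coding by adjoining roots is a method of Fried and Kollár [4]; see also Pröhle [9] and Kaplan and Shelah [7]. We need a version in which all elements of $K$ are squares, and we prove it directly.

## 2 Proof of Main Theorem 1.4

PROOF. Splitting $\omega$ into two infinite sets gives (c).

For $A\subseteq\omega$ let $G_A=\{x\in G: x_n=1\text{ for all }n\notin A\}$. These subgroups are direct factors of $G$, and we claim the converse:

$$\text{Every direct factor of $G$ is one of the $G_A$.}\tag{2.1}$$

Let $G=U\times V$, and let $U_n,V_n\subseteq L$ be the projections of $U,V$ to the $n$-th coordinate. From $\mathfrak zG=1$ we get $\mathfrak zV=1$, hence
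$$U=U\times\mathfrak zV=\mathfrak c_GV=\prod_{n\in\omega}\mathfrak c_LV_n .$$
Thus $U=\prod_n U_n$, and likewise $V=\prod_nV_n$. It follows that $L=U_n\times V_n$ for all $n$. As $L$ is indecomposable, each $U_n$ is $1$ or $L$, which proves (2.1).

By (2.1) the $G_{\{n\}}$ are exactly the minimal non-trivial direct factors of $G$. So any $\sigma\in\operatorname{Aut}G$ permutes them. After multiplying $\sigma$ by an element of $S_\omega$ we may assume that it maps each $G_{\{n\}}$ onto itself. Since $L$ is complete, it acts there as conjugation by some $g_n\in L$. After multiplying further by conjugation with $(g_n^{-1})_{n\in\omega}$ we may assume that $\sigma$ fixes each $G_{\{n\}}$ pointwise. Then
$$y^{x\sigma}=(y^x)\sigma=y^x\qquad(x\in G,\ y\in G_{\{n\}}),$$
and $\mathfrak zL=1$ gives $(x\sigma)_n=x_n$ for all $n$. So $\sigma$ is the identity. Hence $\operatorname{Aut}G$ is the product of its normal subgroup $\operatorname{Inn}G$ and $S_\omega$. These intersect trivially because inner automorphisms leave every $G_{\{n\}}$ invariant. This proves (a).

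For (b) let $G\triangleleft H$ with $H/G\cong G$. Conjugation induces a homomorphism
$$L^\omega\cong H/G\longrightarrow\operatorname{Aut}G/\operatorname{Inn}G\cong S_\omega ,$$
which is trivial by hypothesis. So every element of $H$ acts on $G$ like an element of $G$, that is, $H=GN$ with $N=\mathfrak c_HG$. Since $G\cap N=\mathfrak zG=1$, we have $H=G\times N$ and $N\cong H/G\cong G$. $\square$

To check the hypothesis on homomorphisms we use a variant of [5, Proposition 2.1].

**Proposition 2.1** *Let $C$ be a conjugacy class of a group $L$ and let $m\in\omega$. Suppose that*

(a) *every element of $L$ is a product of exactly $m$ members of $C$, and*

(b) *$C\cup\{1\}$ contains a subgroup $T$ with $|T|>2^{\aleph_0}$.*

*Then $\operatorname{Hom}(L^\omega,S_\omega)=0$.*

PROOF. As $|T|>|S_\omega|$, a homomorphism $L^\omega\to S_\omega$ is not injective on the constant sequences from $T$. So its kernel contains $(g,g,\dots)$ for some $g\in C$. Being normal, the kernel contains all sequences with entries in $C$, and by (a) these generate $L^\omega$. $\square$

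**Proof of Corollary 1.5**: We use two textbook facts about $L=\mathrm{Sym}(\kappa)$ for infinite $\kappa$, see [1, Sections 8.1 and 8.2]: $L$ is complete, and each non-trivial normal subgroup contains all $3$-cycles. The second shows that $L$ is directly indecomposable. It remains to apply Proposition 2.1. Take $m=4$, and let $C$ be the class of involutions which move $\kappa$ points and fix $\kappa$ points.

Every permutation is a product of two permutations with square $1$. Indeed, each cycle can be identified with $z\mapsto z+1$ on $\mathbb Z$ or $\mathbb Z/n\mathbb Z$, which is $z\mapsto-z$ followed by $z\mapsto1-z$. In turn, any $s$ with $s^2=1$ is a product of two members of $C$. If $s$ moves $\kappa$ points, split its transpositions into two families of size $\kappa$. Otherwise $s$ has $\kappa$ fixed points; choose $t\in C$ which moves only such points and leaves $\kappa$ of them fixed, and write $s=(st)t$. This gives condition (a).

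For (b) choose $\kappa$ members of $C$ with pairwise disjoint supports and with $\kappa$ common fixed points. Their products, finite or infinite, form a subgroup of cardinality $2^\kappa$ inside $C\cup\{1\}$.

So Main Theorem 1.4 applies. The cardinals $|L^\omega|=2^\kappa$ are unbounded, which gives a proper class of examples. $\square$

## 3 The existence of rigid groups

Theorem 1.6 will follow from a statement about fields.

**Theorem 3.1** *For every infinite cardinal $\lambda$ there is a field $K$ of characteristic $0$ and cardinality $\lambda$ such that every element of $K$ is a square and the identity is the only field endomorphism of $K$.*

**Proof of Theorem 1.6**: Take $K$ from Theorem 3.1 and let $L=\mathrm{PGL}_2(K)$, so $|L|=\lambda$. As $K$ has all square roots, each element of $L$ is represented by a matrix in $\mathrm{SL}_2(K)$, and the eigenvalues of this matrix lie in $K$. Non-scalar matrices in $\mathrm{SL}_2(K)$ with equal trace are similar, so they are conjugate in $L$.

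Let $g\neq1$ have such a representative with eigenvalues $e,e^{-1}$. Then $g^{-1}$ is conjugate to $g$, so $1$ is a product of two conjugates of $g$. Any $h\ne1$ has, after a change of sign if necessary, a representative of trace $2+t$ with $t\neq0$. In
$$\begin{pmatrix}e&1\\0&e^{-1}\end{pmatrix}\begin{pmatrix}e^{-1}&0\\t&e\end{pmatrix}=\begin{pmatrix}1+t&e\\te^{-1}&1\end{pmatrix}$$
both factors are conjugate to $g$ and the product is conjugate to $h$. This proves (ii), and (i) follows. In particular $\mathfrak zL=1$.

Now view $L$ as the group of Möbius maps of $K\cup\{\infty\}$ and put
$$u_a:z\mapsto z+a,\qquad d_c:z\mapsto cz\quad(c\ne0),\qquad w:z\mapsto-1/z .$$
Let $T=\{u_a:a\in K\}$. Since $u_a^{d_c}=u_{ac}$, the non-trivial elements of $T$ are conjugate, and Proposition 2.1 gives $\operatorname{Hom}(L^\omega,S_\omega)=0$.

It remains to show that any $0\neq\varphi\in\operatorname{End}L$ is inner. We adapt the classical determination of the automorphisms of these groups [10]. By simplicity $\varphi$ is injective. So $u_1\varphi$, like $u_1$, has infinite order and is conjugate to its square. No $d_c$ has both properties, because comparing ratios of eigenvalues would give $c^2=c^{\pm1}$. By the Jordan normal form $u_1\varphi$ is conjugate to $u_1$, and we may assume $u_1\varphi=u_1$.

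An element which conjugates $u_1$ to $u_c$ fixes $\infty$, the only fixed point of these maps. Hence it has the form $z\mapsto cz+b$, and it conjugates each $u_a$ to $u_{ac}$. In particular $T$ is the centralizer of $u_1$. So $u_a\varphi=u_{a\sigma}$ for an additive injection $\sigma:K\to K$ with $1\sigma=1$. As $d_c\varphi$ conjugates $u_1$ to $u_{c\sigma}$, applying $\varphi$ to $u_a^{d_c}=u_{ac}$ yields $(a\sigma)(c\sigma)=(ac)\sigma$. Thus $\sigma$ is a field endomorphism, hence the identity, and $\varphi$ fixes $T$ pointwise.

Elementary matrices generate $\mathrm{SL}_2(K)$, so $L=\langle T,w\rangle$. The stabilizer of $\infty$ is soluble and $L\varphi\cong L$ is not, so the involution $w\varphi$ moves $\infty$. After conjugating by an element of $T$ we may assume that $w\varphi$ interchanges $\infty$ and $0$, say $w\varphi:z\mapsto-c/z$. Now $wu_1$ has order $3$, while its image $z\mapsto1-c/z$ sends
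$$0\mapsto\infty\mapsto1\mapsto1-c .$$
Hence $c=1$ and $w\varphi=w$, so $\varphi$ is the identity. This proves (iii). $\square$

The only set theory needed for Theorem 3.1 is an easy form of a theorem of Vopěnka, Pultr and Hedrlín [13], see also [8]. We include the known argument.

**Lemma 3.2** *Every non-empty set $Y$ carries binary relations $R_i$ $(i\in\omega)$, with $R_0$ reflexive, such that the identity is the only injection $Y\to Y$ which maps each $R_i$ into itself.*

PROOF. Identify $Y$ with a successor ordinal and let $R_0$ be $\le$. For each $\delta\in Y$ of cofinality $\omega$ choose $\delta_1<\delta_2<\cdots$ with supremum $\delta$. For $i\geq1$ let $R_i$ consist of the pairs $(\delta,\delta_i)$.

An injection $f$ preserving these relations is strictly increasing, so $\alpha f\ge\alpha$ for all $\alpha$. Suppose that $\alpha f>\alpha$. Then $\delta=\sup_m\alpha f^m$ lies in $Y$ and has cofinality $\omega$, and $\beta<\delta$ implies $\beta f<\delta$. Thus $(\delta f)_i=\delta_if<\delta$ for all $i\ge1$. This forces $\delta f=\delta$, and then $\delta_if=\delta_i$. Choosing $\delta_i>\alpha$ we get $\alpha f^m<\delta_i$ for all $m$, contrary to the definition of $\delta$. $\square$

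We also recall two standard facts about valuations.

(V1) Let $y$ be transcendental over a field $k$ and let $M/k(y)$ have finite degree $d$. Consider the valuations $v$ of $M$ which are trivial on $k$ and have value group $\mathbb Z$. A given element of $M^\times$ has value $0$ under all but finitely many of them. For each $c\in k$ one of them satisfies $0<v(y-c)\le d$. See [11, Chapter 1].

(V2) Let $E\supseteq\overline{\mathbb Q}$ be a field, let $u^q\in E$ with $q$ prime, and let $v$ be a valuation of $E(u)$ which is trivial on $\overline{\mathbb Q}$. Then the index of $v(E^\times)$ in $v(E(u)^\times)$ is $1$ or $q$, and it is $1$ if $v(u)=0$.

For (V2) note that $E(u)/E$ is Galois of degree $1$ or $q$, and in residue characteristic $0$ the index is the order of the inertia group [2, Chapter 5]. This group is trivial when $v(u)=0$, since multiplication by a root of unity $\zeta\ne1$ changes the residue of $u$.

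**Proof of Theorem 3.1**: Partition the odd primes into infinite sets $P_{n,i,r}$, where $n,i\in\omega$ and $r\in\{0,\pm1,\pm2\}$. Let $K_0=\overline{\mathbb Q}(X_0)$ for a set $X_0$ of $\lambda$ indeterminates.

Given $K_n$, choose relations $R_{n,i}$ $(i\in\omega)$ on the set $K_n$ by Lemma 3.2. For every $i$ and every $(a_1,a_2)\in R_{n,i}$ take a new indeterminate $x=x_{n,i}(a_1,a_2)$ over $K_n$, and let $X_{n+1}$ be the set of all of these. As $(a_1,a_2)$ runs through $R_{n,i}$, collect the elements
$$x\ \text{ in } S_{n,i,0},\qquad x\pm a_1\ \text{ in } S_{n,i,\pm1},\qquad x\pm a_2\ \text{ in } S_{n,i,\pm2},$$
with corresponding signs. Obtain $K_{n+1}$ from $K_n(X_{n+1})$ by adjoining, for all $i$ and $r$, the roots
$$\sqrt a\quad(a\in K_n)\qquad\text{and}\qquad\sqrt[p]{s-p}\quad(s\in S_{n,i,r},\ p\in P_{n,i,r}).\tag{3.1}$$
Then $K=\bigcup_nK_n$ has cardinality $\lambda$, all its elements are squares, and $X=\bigcup_nX_n$ is a transcendence basis of $K$.

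Say that $y\in K$ *depends on* $x\in X$ if $y$ is transcendental over $\overline{\mathbb Q}(X\setminus\{x\})$. Every $y\notin\overline{\mathbb Q}$ depends on some $x$: take one which occurs in a coefficient of the minimal polynomial of $y$ over $\overline{\mathbb Q}(X)$.

Let $\sigma$ be a field endomorphism of $K$. For each of the sets $S=S_{n,i,r}$ we claim:

$$\text{If $y\in S\sigma$ depends on $x$, and at most one member of $S$ depends on $x$, then $y\in S$.}\tag{3.2}$$

Choose $s\in S$ such that no other member of $S$ depends on $x$, and suppose that $y\ne s$. Put $k=\overline{\mathbb Q}(X\setminus\{x\})$ and $M=k(x,y,s)$, a finite extension of $k(y)$. A valuation trivial on $k$ is positive on $y-p$ for at most one $p$. So (V1) provides a large prime $p\in P_{n,i,r}$ and a valuation $v$ of $M$, trivial on $k$, with
$$v(M^\times)=\mathbb Z,\qquad0<v(y-p)<p,\qquad v(y-s)=0 .$$
It follows that $v(s-p)=0$. Extend $v$ to the algebraic extension $K$ of $M$, with values in $\mathbb Q$. For the other $s'\in S$ the element $s'-p$ is non-zero and algebraic over $k$, so $v(s'-p)=0$ as well. Hence, for this prime $p$, all $p$-th roots adjoined in (3.1) have value $0$.

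Now pass from $M$ to $K$ by adjoining the roots (3.1) one at a time, well-ordered with earlier stages first. By (V2) each step enlarges the value group by a finite index prime to $p$. So all values on $K^\times$ have denominator prime to $p$, and $y-p$ is not a $p$-th power in $K$. But $y\in S\sigma$, so by (3.1) the element $y-p$ is the image of a $p$-th power under $\sigma$. This contradiction proves (3.2).

Finally let $(a_1,a_2)\in R_{n,i}$ and $x=x_{n,i}(a_1,a_2)$. The transcendental element $x\sigma$ depends on some $x'\in X$, and no member of $X$ other than $x'$ does. So (3.2), applied to $S_{n,i,0}$, gives
$$x\sigma=x'=x_{n,i}(b_1,b_2)\quad\text{for some }(b_1,b_2)\in R_{n,i}.$$
Fix $r\in\{1,2\}$. The two elements $(x\pm a_r)\sigma=x'\pm a_r\sigma$ have sum $2x'$, so one of them depends on $x'$; fix its sign. No element of $K_n$ depends on $x'$, so $x'\pm b_r$ is the only member of $S_{n,i,\pm r}$ which does. By (3.2) we get $x'\pm a_r\sigma=x'\pm b_r$, that is, $a_r\sigma=b_r$.

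Thus $\sigma$ maps every $R_{n,i}$ into itself. Since $R_{n,0}$ is reflexive, $K_n\sigma\subseteq K_n$. By Lemma 3.2, $\sigma$ is the identity on each $K_n$, hence on $K$. $\square$
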